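\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Jt}{\widetilde{J}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\numberwithin{equation}{section}

\begin{document}

\title{Folds and islands for the Mandelbulb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mandelbrot set is connected by a theorem of Douady and Hubbard. Its best known relative in three dimensions is the Mandelbulb of White and Nylander, defined by raising the radius to the power $d$ and multiplying the polar and azimuthal angles by $d$. Whether the Mandelbulb is connected has been an open question. In this paper, we show that for every $d\geq 2$, including the familiar case $d=8$, it has infinitely many components and is not locally connected. The obstruction is a fold in the dependence of the orbit of the origin on the parameter, of the kind that Fletcher recently found for quasiregular Mandelbrot sets. We use parabolic implosion to place such a fold on a Julia set, where it cuts off pieces of the Mandelbulb.
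\end{abstract}

\maketitle

\section{Introduction}

Douady and Hubbard \cite{DH82} proved that the Mandelbrot set is connected, and their argument applies to each of the families $z^d+c$. It depends on the critical orbit being a holomorphic function of the parameter, and so it gives no information about analogues of the Mandelbrot set in $\R^3$.

The most widely known such analogue was developed by White and Nylander between 2007 and 2009. We refer to Knill \cite{K23} for its history, and to Boily and Rochon \cite{BR22} for an algebraic treatment. Throughout, we fix an integer $d\geq 2$. Using spherical coordinates with $r\geq 0$ and $\theta\in[0,\pi]$, we define $T:\R^3\to\R^3$ by
\begin{equation}
\label{eq:T}
T\big(r(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)\big)=r^d(\sin d\theta\cos d\phi,\sin d\theta\sin d\phi,\cos d\theta).
\end{equation}
This map is continuous, because $\sin d\theta$ vanishes on the polar axis.

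\begin{definition}
For $c\in\R^3$, set $f_c=T+c$. The \emph{Mandelbulb} of degree $d$ is
\[ \B_d=\{c\in\R^3 : (f_c^k(0))_{k\geq 0}\text{ is bounded}\}.\]
\end{definition}

The set usually seen in pictures is $\B_8$. Knill \cite{K23} records the connectivity of Mandelbulbs as an open problem of White, and suggests in \cite[Appendix A]{K23} that $\B_8$ is probably connected. We are not aware of an earlier answer for any value of $d$. Our main theorem gives the answer for all of them.

\begin{theorem}
\label{thm:main}
For every integer $d\geq 2$, the Mandelbulb $\B_d$ has infinitely many connected components, and it is not locally connected.
\end{theorem}

We can also say where to look. Identify $\R^3$ with $\C\times\R$, the second factor being the polar axis, and set
\begin{equation}
\label{eq:constants}
p=d^{-1/(d-1)},\quad a_0=p-p^d,\quad \kappa=\frac{d-1}{2p},\quad c_0=(0,a_0).
\end{equation}
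Then $c_0$ is the highest point of $\B_d$ on the axis. By an \emph{island} we mean a non-empty proper subset of $\B_d$ which is both open and closed in $\B_d$.

\begin{theorem}
\label{thm:islands}
There are constants $C>1$ and $\nu>0$, depending only on $d$, such that for every sufficiently large integer $N$, the set
\[ \left\{(b,a)\in\C\times\R : \left|a-a_0-\frac{\pi^2}{\kappa N^2}\right|\leq\frac{C}{N^3},\quad \frac{1}{CN^3}\leq |b|\leq\frac{C}{N^3}\right\}\]
contains at least $e^{\nu N}$ pairwise disjoint islands.
\end{theorem}

The proof takes its main idea from Fletcher's work \cite{F26} on quasiregular Mandelbrot sets in the plane. There, the parameter derivative of the critical orbit is factored as $\Pi_n(I+\sum_{j=1}^n\Pi_j^{-1})$, where $\Pi_j$ is the derivative of the $j$-th iterate at the critical value. Each $\Pi_j$ preserves orientation. However, the $\Pi_j$ are only real-linear, and after a close return to the critical point the second factor can reverse orientation. This produces a \emph{fold}. In \cite{F26}, a fold among the escaping parameters shows that the Douady-Hubbard map need not be injective, which leaves connectivity undecided. Here we make the image of a fold cross a Julia set, and show that this disconnects the parameter set.

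Let us describe how the fold arises. If we ignore the azimuth, then for $c$ near $c_0$ the orbit of $0$ follows a non-autonomous perturbation of the parabolic polynomial $g(\zeta)=\zeta^d+a_0$. The perturbation at each step is governed by the cosine of the azimuth. Since the azimuth is multiplied by $d$ at each step, an exponentially small rotation of $c$ lets us prescribe the average $u$ of these cosines. After two passages past the parabolic point, the position of the orbit in a Fatou coordinate is close to
\begin{equation}
\label{eq:H}
H_u(Z)=E(Z)+X+iuY.
\end{equation}
Here $Z=X+iY$ is a rescaling of $a+i|b|$, and $E$ is the holomorphic horn map of $g$. We have
\[ DH_u=E'\cdot\big(I+(E')^{-1}\operatorname{diag}(1,u)\big),\]
which is the counterpart of Fletcher's factorization. For $u<1$, the Jacobian is negative exactly when $E'$ lies in the open disk with diameter $[-1,-u]$, and we achieve this by a close return to the critical point of $g$. Near a point about which the Julia set spirals, the fold cuts off a piece of the filled Julia set. As $c$ rotates, $u$ oscillates, so this piece appears and then disappears again. This closes off the island in the third direction.

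Parabolic implosion has been used before to find irregularities in parameter spaces. Lavaurs \cite{L89} showed that the cubic connectedness locus is not locally connected, and Hubbard and Schleicher \cite{HS14} showed that the multicorns are not path connected. Those sets are nevertheless connected. A general theory of non-autonomous implosion is due to Astorg and Bianchi \cite{AB26}; see also \cite{HSV26}.

Finally, we point out that a second convention is in use, in which the latitude $\pi/2-\theta$ is multiplied by $d$; see \cite[Section 1]{K23}. For $d\equiv 1\pmod 4$ this gives the map \eqref{eq:T} again. For other $d$ it gives a different map, which is discontinuous on the axis when $d$ is even. We make no claim about those variants, which include White's first example of degree two, called the Mandelbug in \cite{K23}.

The remaining sections are arranged in the following way. Section \ref{sec:prelim} contains the reduction to a half-plane and the facts we need about $g$. Section \ref{sec:passage} describes one passage past the parabolic point. In Section \ref{sec:estimates} we follow the orbit of the origin through two passages and obtain \eqref{eq:H}. The fold is constructed in Section \ref{sec:fold}, and Theorems \ref{thm:main} and \ref{thm:islands} are proved in Section \ref{sec:islands}.

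\section{Preliminaries}
\label{sec:prelim}

\subsection{The mappings $f_c$}

For $\zeta\in\C$ we write $\zeta^+=\Re\zeta+i|\Im\zeta|$. Given $c=(\beta e^{i\varphi},a)$ with $\beta>0$, we set
\[ f_c^k(0)=(w_k,z_k),\quad \rho_k=|w_k|,\quad \zeta_k=z_k+i\rho_k,\quad s_k=\Im(\zeta_k^d).\]
These are continuous functions of $c$, and $|\zeta_k|=|f_c^k(0)|$. If $w_k=\rho_ke^{i\phi}$, then \eqref{eq:T} reads
\begin{equation}
\label{eq:step}
w_{k+1}=s_ke^{id\phi}+\beta e^{i\varphi},\qquad z_{k+1}=\Re(\zeta_k^d)+a.
\end{equation}

\begin{lemma}
\label{lem:meridian}
Define $u_k$ by $\rho_{k+1}=|s_k|+\beta u_k$.
\begin{enumerate}[(a)]
\item We have $|u_k|\leq 1$ and $\zeta_{k+1}=(\zeta_k^d+a)^++i\beta u_k$.
\item If $s_k\neq 0$ and $w_{k+1}=|s_k|e^{i\psi}+\beta e^{i\varphi}$, then $0\leq u_k-\cos(\psi-\varphi)\leq \beta/(2|s_k|)$.
\item If $|c|\leq 1$ and $|\zeta_k|\geq 2$ for some $k$, then $c\notin\B_d$.
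\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:step} and the triangle inequality. For (b), expand both sides of
\[ \Re(e^{-i\psi}w_{k+1})\leq\rho_{k+1}\leq\frac{\rho_{k+1}^2+s_k^2}{2|s_k|}.\]
For (c), we have $|\zeta_{k+1}|\geq|\zeta_k|^2-1\geq|\zeta_k|+1$, and we may iterate.
\end{proof}

\subsection{The polynomial $g$ and its Fatou coordinates}

Let $g(\zeta)=\zeta^d+a_0$. As $g(\zeta^+)^+=g(\zeta)^+$, Lemma \ref{lem:meridian}~(a) shows that for each fixed $j\geq 0$,
\begin{equation}
\label{eq:shadow}
\zeta_k=\eta^++o(1)\quad\Longrightarrow\quad \zeta_{k+j}=g^j(\eta)^++o(1)
\end{equation}
as $c\to c_0$, uniformly in $k$ and for $\eta$ in a bounded set.

By \eqref{eq:constants}, we have $g(p)=p$, $g'(p)=1$ and $g''(p)=2\kappa$. In the coordinate $x=\kappa(\zeta-p)$, the map $g$ therefore takes the form
\[ x\mapsto x+x^2+(1-\gamma)x^3+O(x^4)\]
for some $\gamma\in\R$. By convexity, the orbit of $0$ increases to $p$, and all points of $(p,\infty)$ escape. Let $K$ be the filled Julia set of $g$, let $J$ be its Julia set, and let $\A$ be the parabolic basin of $p$. Then $K$ is connected and $J=\partial\A$. The immediate basin contains $a_0$ and its only preimage $0$, so it is completely invariant. Hence $\A$ is connected.

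We use the following standard facts on Fatou coordinates; see \cite[\S 10]{M06} and \cite{S00}. There are holomorphic maps $\Phi:\A\to\C$ and $\Psi:\C\to\C$ with
\[ \Phi(g(\zeta))=\Phi(\zeta)+1,\qquad \Psi(Z+1)=g(\Psi(Z)).\]
The map $\Phi$ is univalent on an attracting petal, and $\Psi$ maps a left half-plane univalently onto a repelling petal. For any chosen $\sigma\in\R$, they are uniquely normalized by
\begin{equation}
\label{eq:fatou}
\Phi(\zeta)=-\frac1x+\gamma\log(-x)-\sigma+o(1),\qquad \Psi^{-1}(\zeta)=-\frac1x+\gamma\log x-\sigma+o(1),
\end{equation}
as $x\to 0$ with $|\arg(-x)|\leq\pi/4$ and $|\arg x|\leq\pi/4$ respectively. By uniqueness, both maps commute with complex conjugation. We choose $\sigma$ so that $\Phi(0)=0$.

We denote by $\Kt$, $\Jt$ and $\At$ the preimages of $K$, $J$ and $\A$ under $\Psi$. These sets are invariant under conjugation and under integer translations. We have $\Jt=\partial\Kt$, and this set is non-empty by Picard's theorem. Since $\Psi(\R)\subset(p,\infty)$, there is $y_*>0$ with
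\begin{equation}
\label{eq:strip}
\Kt\cap\{|\Im Z|<y_*\}=\emptyset.
\end{equation}
The \emph{horn map} is $E=\Phi\circ\Psi:\At\to\C$. For $u\in\R$, we define $H_u$ on $\At$ by \eqref{eq:H}. We always write $Z=X+iY$.

\subsection{Spiral points}

\begin{lemma}
\label{lem:multiplier}
The polynomial $g$ has a repelling periodic point $\alpha$, with $\Im\alpha>0$, whose multiplier $\lambda$ is not real. If $d\leq 3$, we may also arrange that $\lambda^d$ is not real.
\end{lemma}

\begin{proof}
A point with non-real multiplier is not real, so $\Im\alpha>0$ can be arranged by conjugation.

Suppose $d\geq 4$. By Rolle's theorem, $g(\zeta)-\zeta$ has at most three real zeros, counted with multiplicity. Let $\alpha$ be a non-real one. Then $\lambda=d\alpha^{d-1}=d(1-a_0/\alpha)$ is not real. As $g(\alpha)-g(p)=\alpha-p$ and $|g'|<1$ on $\{|\zeta|<p\}$, we have $|\alpha|>p$, and so $|\lambda|>1$.

Suppose $d=3$, so that $a_0^2=4/27$. Let $s$ be a non-real solution of $s^3+2s=a_0$, and let $\alpha,\alpha'$ be the zeros of $\zeta^2-s\zeta+s^2+1$. Computing $g(\alpha)\pm g(\alpha')$ shows that $g$ interchanges them. Hence $\lambda=9(\alpha\alpha')^2=9(1-t)^2$, where $t=s^2+2=a_0/s$ is a non-real solution of $t^2(t-2)=4/27$. The real solution of this cubic exceeds $2$, so $|t|^2<2/27<1/4$. Thus $|\lambda|>1$ and $0<|\arg\lambda|<\pi/3$.

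Suppose $d=2$. The multipliers of the two $3$-cycles of $\zeta^2+a$ are the solutions of the classical equation $\lambda^2-(16+8a)\lambda+64(a^3+2a^2+a+1)=0$; see \cite{GF95}. At $a_0=1/4$, these are $9\pm2\sqrt2\,i$.
\end{proof}

We fix such an $\alpha$ and denote its period by $n$. We also fix a Koenigs coordinate $L$, scaled so that it maps a neighbourhood of $\alpha$ in the upper half-plane conformally onto $\{|y|<2|\lambda|\}$, with $L(\alpha)=0$ and $L\circ g^n=\lambda L$ on $\{|L|<2\}$.

\begin{definition}
We call $P\in\C$ a \emph{spiral point} if $\Psi(P+j)=\alpha$ for some integer $j\geq 0$.
\end{definition}

\begin{lemma}
\label{lem:spiral}
The spiral points are dense in $\Jt$. If $\Psi(P+j)=\alpha$, then $\Psi'(P+j)\neq 0$, and there is a curve $R:[0,\infty)\to\C\setminus\Kt$ tending to $P$ along which a continuous branch of $\arg(R(t)-P)$ is unbounded.
\end{lemma}

\begin{proof}
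The backward orbit of $\alpha$ is dense in $J$ and $\Psi$ is open, which gives the first statement. Since $\Psi=g^l\circ\Psi(\cdot-l)$ for every $l\geq 0$ and $J$ contains no critical point of $g$, the derivative $\Psi'$ does not vanish on $\Jt$.

As $K$ is connected, every periodic external ray lands, and the set of rays landing at $\alpha$ is finite and non-empty \cite[\S 18]{M06}. Suppose two rays landed at $\alpha$. Together with $\alpha$, they would cut the plane into two regions. Each region would contain infinitely many periodic rays, and hence points of $J$. This is impossible, because the connected set $\A$ lies in one of the regions and $J=\partial\A$.

So exactly one ray lands at $\alpha$, and it is invariant under $g^n$. In the coordinate $L$, its tail is a curve $R_0$ with $R_0(t+1)=\lambda^{-1}R_0(t)$. For a continuous branch of the argument, $\arg R_0(t+1)-\arg R_0(t)$ is constant, and it is non-zero since $\lambda\notin\R$. We obtain $R$ by pulling back a tail of $R_0$ under $L\circ\Psi(\cdot+j)$. This map is conformal at $P$, so it changes the argument by a bounded amount.
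\end{proof}

\section{Properties of the parabolic passage}
\label{sec:passage}

For $N\geq 2$, we set
\[ \ell_k=\min\{k,N-k\},\qquad \omega_k=\frac2N\sin^2\frac{\pi k}{N},\]
and we note that $\sum_{k=0}^{N-1}\omega_k=1$. We will need the following result.

\begin{proposition}
\label{prop:passage}
Let $\mathcal{C}\subset\A$ be compact and let $M>0$. Consider sequences with $\eta_0\in\mathcal{C}$ and
\begin{equation}
\label{eq:eta}
\eta_{k+1}=g(\eta_k)+\frac{\pi^2}{\kappa N^2}\left(1+\frac{2t_k}{N}\right),\qquad t_k\in\C,\quad |t_k|\leq M,
\end{equation}
for $0\leq k<N$, and set $\Theta_k=\Phi(\eta_0)+\sum_{j=0}^{k-1}\omega_jt_j$. The following hold for large $N$, uniformly over all such sequences.
\begin{enumerate}[(a)]
\item For $0<k<N$, we have $|\eta_k-p|=O(1/\ell_k)$.
\item For each fixed $j\geq 0$, we have $\eta_{N-j}=\Psi(\Theta_N-j)+o(1)$ as $N\to\infty$.
\item For each $\delta>0$ there are $m$ and $\delta'>0$, independent of $N$, such that if $0\leq k\leq N-m$ and $|\Im\Theta_k|\geq\delta$, then $|\Im\eta_k|\geq\delta'N^{-2}$.
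\end{enumerate}
\end{proposition}

For constant $t_k$, part (b) is the theorem of Lavaurs \cite{L89}, and in general it is a form of the theorem of Astorg and Bianchi \cite{AB26}. We give a proof because we also need (a) and (c). The method of approximate Fatou coordinates is that of \cite{BSU17,ABDPR16}.

\subsection{The set-up}

Put $\epsilon=\pi/N$ and $x_k=\kappa(\eta_k-p)$. The map $\tau\mapsto-\epsilon\cot(\epsilon\tau)$ is conformal from $\{0<\Re\tau<N\}$ onto $\C\setminus\{iy:y\in\R,\ |y|\geq\epsilon\}$. We denote its inverse by $\tau(x)$ and, using the principal logarithm, we set
\[ q(x)=x^2+\epsilon^2=\frac{\epsilon^2}{\sin^2(\epsilon\tau(x))},\qquad \chi(x)=\tau(x)+\frac{\gamma}{2}\log q(x).\]
Then $\tau'=1/q$ and $\chi'=(1+\gamma x)/q$, and $\chi$ is real on $\R$.

Fix $0<k<N$ and write $\ell=\ell_k$. On the set $\mathcal{D}_k=\{x:|\tau(x)-k|\leq\ell/2\}$ we have $|\sin(\epsilon\tau)|\asymp\epsilon\ell$, and hence
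\[ |q|\asymp\ell^{-2},\quad x=O(\ell^{-1}),\quad \chi''=-2x/q^2+O(\ell^2),\quad \chi'''=O(\ell^4).\]
Suppose that $\ell$ is large and that
\begin{equation}
\label{eq:hyp}
|\tau(x_k)-k|\leq\sqrt{\ell_k}.
\end{equation}
Writing $x=x_k$ and $q=q(x_k)$, we have
\[ x_{k+1}-x_k=q+(1-\gamma)x^3+2\epsilon^2t_k/N+O(\ell^{-4})=q\,(1+O(\ell^{-1})).\]
By Koebe's theorem, $\mathcal{D}_k$ contains a disk about $x_k$ of radius comparable to $\ell^{-1}$, so it contains the segment $[x_k,x_{k+1}]$. Taylor's formula gives
\begin{align*}
\chi(x_{k+1})-\chi(x_k)&=1+\gamma x+\frac{(1-\gamma)x^3}{q}+\frac{2\epsilon^2t_k}{Nq}-x+O(\ell^{-2})\\
&=1+\frac{\epsilon^2}{q}\left(\frac{2t_k}{N}-(1-\gamma)x\right)+O(\ell^{-2}).
\end{align*}
Now $\epsilon^2/q=\sin^2(\epsilon\tau)$ and $-x\epsilon^2/q=\tfrac{\epsilon}{2}\sin(2\epsilon\tau)$. By \eqref{eq:hyp}, replacing $\tau$ by $k$ here costs $O(N^{-3/2})$. Therefore
\begin{equation}
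\label{eq:increment}
\chi(x_{k+1})-\chi(x_k)=1+\omega_kt_k+\frac{(1-\gamma)\pi}{2N}\sin\frac{2\pi k}{N}+O(\ell_k^{-3/2}).
\end{equation}

\subsection{The induction and proving (a)}

We write $o_m(1)$ for a quantity which tends to $0$, uniformly in everything else, when first $N\to\infty$ and then $m\to\infty$.

For fixed $m$, we have $\eta_m=g^m(\eta_0)+o(1)$. Moreover, $\tau(x)\to-1/x$ and $\chi(x)\to-1/x+\gamma\log(-x)$ locally uniformly on $\{\Re x<0\}$ as $N\to\infty$. Since $\Phi(g^m(\eta_0))=\Phi(\eta_0)+m$, it follows from \eqref{eq:fatou} that
\begin{equation}
\label{eq:start}
\tau(x_m)=m+O(\log m),\qquad \chi(x_m)=\Phi(\eta_0)+m+\sigma+o_m(1),
\end{equation}
when $m$ is large and $N$ is large in terms of $m$. In particular, \eqref{eq:hyp} holds at time $m$.

Suppose that \eqref{eq:hyp} holds at the times $m,\ldots,k$, where $k<N-m$. Summing \eqref{eq:increment} gives $\chi(x_{k+1})=k+1+O(1)$, with a constant independent of $m$. As $x_{k+1}\in\mathcal{D}_k$, we have $\log q(x_{k+1})=O(\log\ell_k)$, and so $\tau(x_{k+1})=k+1+O(\log\ell_k)$. This gives \eqref{eq:hyp} at time $k+1$, provided $m$ is large enough.

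Thus \eqref{eq:hyp} holds for $m\leq k\leq N-m$, and $x_k=O(1/\ell_k)$ in this range. For one fixed such $m$, the first $m$ and the last $m$ terms of the sequence are bounded. This proves (a).

\subsection{Summing the increments and proving (b) and (c)}

By \eqref{eq:increment} and \eqref{eq:start}, for $m\leq k\leq N-m$ we have
\begin{equation}
\label{eq:sum}
\chi(x_k)=\Theta_k+k+\sigma+\frac{(1-\gamma)\pi}{2N}\sum_{j=0}^{k-1}\sin\frac{2\pi j}{N}+o_m(1).
\end{equation}
Take $k=N-m$. As $N\to\infty$, the term containing the sines tends to $0$, and $\Theta_{N-m}=\Theta_N+o(1)$. The point $x=x_{N-m}$ equals $\epsilon\cot(\epsilon(N-\tau))$, where $|N-\tau-m|\leq\sqrt m$. So $|x|\asymp1/m$, $|\arg x|\leq\pi/4$, and $\chi(x)-N=-1/x+\gamma\log x+o(1)$. By \eqref{eq:fatou}, we obtain $\eta_{N-m}=\Psi(\Theta_N-m+o_m(1))$. Hence, for $m\geq j$,
\[ \eta_{N-j}=g^{m-j}(\eta_{N-m})+o(1)=\Psi(\Theta_N-j+o_m(1))+o(1).\]
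As $m$ is arbitrary, this proves (b).

For (c), fix $m$ so that the error in \eqref{eq:sum} is less than $\delta/2$ for large $N$. If $m\leq k\leq N-m$ and $|\Im\Theta_k|\geq\delta$, then $|\Im\chi(x_k)|\geq\delta/2$. We may assume $|\Im x_k|\leq N^{-2}$. On the vertical segment from $x_k$ to $\R$ we then have $|q|\geq\epsilon^2/2$, and so $\chi'=O(N^2)$. As $\chi$ is real on $\R$, we get $\delta/2\leq CN^2|\Im x_k|$, as required. If instead $k<m$, then $\eta_k$ lies in a fixed compact subset of $\A$ and $\Phi(\eta_k)=\Theta_k+k+o(1)$. As $\Phi$ is real on $\A\cap\R$, the number $|\Im\eta_k|$ is then bounded below by a positive constant. This completes the proof of Proposition \ref{prop:passage}.

\section{Estimates for the orbit of the origin}
\label{sec:estimates}

We call a closed topological disk $Q\subset\At$ \emph{admissible} if $Y>0$ and $\Im E>0$ on $Q$. Throughout this section, we fix such a disk and set
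\[ k_0=\lceil N^{2/3}\rceil,\qquad \varphi_N=d^{3k_0-N},\qquad \mathcal{Q}_N=Q\times[0,\varphi_N].\]
We identify $(Z,\varphi)$ with the parameter $c=(\beta e^{i\varphi},a)$ given by
\begin{equation}
\label{eq:param}
a+i\beta=a_0+\frac{\pi^2}{\kappa N^2}\left(1+\frac{2Z}{N}\right).
\end{equation}
This identification is a homeomorphism from $\{Y>0\}\times(-\pi,\pi)$ onto an open subset of $\R^3$. On $\mathcal{Q}_N$ we have $\beta\asymp N^{-3}$. All error terms in this section are uniform on $\mathcal{Q}_N$ as $N\to\infty$. For $0\leq k\leq N$ and $\theta\in\R$, we define
\[ S_k(\theta)=\sum_{j=0}^{k-1}\omega_j\cos(d^j\theta),\]
and we set $\delta_Q=(\min_Q\Im E)/(2\max_QY)$. Our goal is the following formula.

\begin{proposition}
\label{prop:formula}
For large $N$, there is a continuous function $\vartheta:\mathcal{Q}_N\to\R$ with the following properties.
\begin{enumerate}[(a)]
\item We have $\vartheta<0$ on $Q\times\{0\}$ and $\vartheta>2\pi$ on $Q\times\{\varphi_N\}$.
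\item Uniformly over the points at which $S_k(\vartheta)\geq-\delta_Q$ for all $0\leq k\leq N$, we have
\[ \zeta_{2N}=\Psi\big(H_{S_N(\vartheta)}(Z)\big)^++o(1).\]
\end{enumerate}
\end{proposition}

The link with Section \ref{sec:passage} is that, by Lemma \ref{lem:meridian}~(a) and \eqref{eq:param}, whenever $s_k\geq 0$ the step from $\zeta_k$ to $\zeta_{k+1}$ has the form \eqref{eq:eta} with $t_k=X+iu_kY$. To control $s_k$, we use the open set
\[ \Sigma=\{\zeta:|\zeta|>a_0/2,\ |\arg\zeta|<\pi/(2d)\},\]
which contains $[a_0,p]$. We have
\begin{equation}
\label{eq:sector}
\zeta_k\in\Sigma\quad\Longrightarrow\quad s_k\geq(a_0/2)^{d-1}\rho_k.
\end{equation}

\subsection{The first passage}

\begin{lemma}
\label{lem:first}
For every sufficiently large fixed $m$, the following hold on $\mathcal{Q}_N$ for large $N$.
\begin{enumerate}[(a)]
\item We have $w_{k_0}\neq 0$ and $\varphi\leq\Arg w_{k_0}\leq d^{k_0-1}\varphi$.
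\item We have $s_k\geq\sqrt N\beta$ for $k_0\leq k\leq N-m$.
\item For each fixed $j\geq-m$, we have $\zeta_{N+j}=\Psi(Z+j)^++o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\eta_k)$ be given by \eqref{eq:eta} with $\eta_0=0$ and $t_k=X+iu_kY$. By Proposition \ref{prop:passage}~(a), if $m$ is large then $\eta_k\in\Sigma$ for $m\leq k\leq N-m$. For large $N$ the same is true for $1\leq k<m$, since $g^k(0)\in[a_0,p]$. As $s_0=0$, induction and \eqref{eq:sector} give $\zeta_k=\eta_k$ for all $k\leq N-m$.

We claim that for $1\leq k\leq N-4k_0$, we have $w_k\neq 0$ and $\varphi\leq\Arg w_k\leq d^{k-1}\varphi$. This holds for $w_1=\beta e^{i\varphi}$. If it holds at time $k$, then $s_k>0$. By \eqref{eq:step}, $w_{k+1}$ is then a sum of two non-zero numbers with arguments in $[\varphi,d^k\varphi]\subset[0,d^{-k_0}]$. This proves the claim, and hence (a).

By Lemma \ref{lem:meridian}~(b), and since $u_0=1$, it follows that $u_k\geq\cos(d^{-k_0})$ for $k\leq N-4k_0$. The remaining times have total weight $o(1)$. Thus $\Theta_N=Z+o(1)$, and (c) follows from Proposition \ref{prop:passage}~(b) and \eqref{eq:shadow}. We also have $\Im\Theta_k\geq Y/3$ for $k\geq N/2$. So, if $m$ is large enough, Proposition \ref{prop:passage}~(c) gives $\rho_k\geq\delta'N^{-2}$ for $N/2\leq k\leq N-m$. By \eqref{eq:sector}, this proves (b) in that range.

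Finally, let $1\leq k\leq N/2$. The quotient $\Im(\zeta^d)/\Im\zeta$ is a polynomial in $\Re\zeta$ and $\Im\zeta$ which equals $1$ at $p$. Since $|\zeta_k-p|=O(1/k)$, there is a constant $C_1>0$ with
\[ \rho_{k+1}\geq\max\{0,1-C_1/k\}\,\rho_k+\beta/2.\]
Starting from $\rho_1=\beta$, induction gives $\rho_k\geq k\beta/(2C_1+2)$. As $k_0\geq N^{2/3}$, the rest of (b) follows from \eqref{eq:sector}.
\end{proof}

\subsection{The return to the parabolic point}

For $Z\in Q$ and $j\in\Z$, we have $\Phi(\Psi(Z+j))=E(Z)+j\notin\R$, and so $\Psi(Z+j)\notin\R$. As $j\to\infty$, these points tend to $p$, uniformly on $Q$, inside a symmetric attracting petal. On this petal $\Phi$ is univalent and is increasing along $\R$, so it preserves the sign of the imaginary part. We may therefore fix $m$ so that Lemma \ref{lem:first} holds and
\begin{equation}
\label{eq:return}
\Psi(Z+j)\in\Sigma,\quad \Im\Psi(Z+j)>0\qquad\text{for all }Z\in Q,\ j\geq m.
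\end{equation}
We set $k_1=N+m$.

For $-m\leq j<m$, Lemma \ref{lem:first}~(c) gives $s_{N+j}=\Im\big((\Psi(Z+j)^+)^d\big)+o(1)$. The main term is continuous in $Z$ and has modulus $|\Im\Psi(Z+j+1)|>0$. It therefore has constant sign on $Q$ and is bounded away from $0$. We put $\iota_{N+j}=1$ if this sign is negative, and $\iota_k=0$ for all other $k$. We call a time $k$ \emph{regular}, for a given parameter, if
\[ (-1)^{\iota_k}s_k\geq\sqrt N\beta.\]
We have shown that for large $N$, every time in $[k_0,k_1)$ is regular for every parameter in $\mathcal{Q}_N$.

\subsection{The azimuth and the second passage}

At later times $w_k$ may vanish somewhere on $\mathcal{Q}_N$, so it need not have a continuous argument. We use a substitute which is defined everywhere. Set $\psi_{k_0}=\Arg w_{k_0}$ and, for $k\geq k_0$,
\[ \psi_k^*=d\psi_k+\pi\iota_k,\qquad \psi_{k+1}=\psi_k^*+\Arg\Big(\max\{|s_k|,\sqrt N\beta\}+\beta e^{i(\varphi-\psi_k^*)}\Big).\]
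These are continuous real functions on $\mathcal{Q}_N$, and
\begin{equation}
\label{eq:angle}
|\psi_{k+1}-\psi_k^*|\leq 2N^{-1/2}|\sin(\psi_k^*-\varphi)|.
\end{equation}
If the times $k_0,\ldots,k$ are all regular, then induction and \eqref{eq:step} show that $w_{k+1}=|s_k|e^{i\psi_k^*}+\beta e^{i\varphi}$ and that $\psi_{k+1}$ is an argument of $w_{k+1}$. In this case, Lemma \ref{lem:meridian}~(b) gives
\begin{equation}
\label{eq:control}
u_k=\cos\psi_{k+1}+O(N^{-1/2}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Let $\widetilde\vartheta=d^{-N}\psi_{k_1+1+N}$. Since $\iota_k=0$ for $k\geq k_1$, \eqref{eq:angle} and a geometric series give
\begin{equation}
\label{eq:label}
\psi_{k_1+1+j}=d^j\widetilde\vartheta+O(N^{-1/2}),\qquad 0\leq j\leq N.
\end{equation}

If $\varphi=0$, then $\psi_{k_0}=0$, and inductively $\psi_{k+1}=\psi_k^*\in\pi\Z$ by \eqref{eq:angle}. Hence $\widetilde\vartheta$ is determined by $\iota_{N-m},\ldots,\iota_{N+m-1}$, and is independent of $Z$ and $N$. We define $\vartheta$ by subtracting from $\widetilde\vartheta$ a fixed multiple of $2\pi$ which makes this value negative.

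Now let $\varphi=\varphi_N$. If $\psi_k\geq\varphi$, then $0\leq\psi_k^*-\varphi\leq\psi_k^*$, and \eqref{eq:angle} gives $\psi_{k+1}\geq(1-2N^{-1/2})d\psi_k\geq\psi_k$. By Lemma \ref{lem:first}~(a), this applies for all $k\geq k_0$. Therefore
\[ \psi_{k_1+1}\geq\psi_N\geq(1-2N^{-1/2})^Nd^{N-k_0}\varphi_N\geq e^{-4\sqrt N}d^{2k_0}\to\infty.\]
Together with \eqref{eq:label}, this proves (a).

For (b), let $(\eta_j)$ be given by \eqref{eq:eta} with $\eta_0=\zeta_{k_1}$ and $t_j=X+iu_{k_1+j}Y$. By Lemma \ref{lem:first}~(c) and \eqref{eq:return}, the point $\eta_0=\Psi(Z+m)+o(1)$ lies in a fixed compact subset of $\A$, and
\begin{equation}
\label{eq:Theta2}
\Theta_j=E(Z)+m+\sum_{l=0}^{j-1}\omega_l(X+iu_{k_1+l}Y)+o(1).
\end{equation}
By Proposition \ref{prop:passage}~(a) and \eqref{eq:return}, there is a fixed $m'\geq m$ such that $\eta_j\in\Sigma$ for $0\leq j\leq N-m'$ when $N$ is large. As in Lemma \ref{lem:first}, it follows that $\zeta_{k_1+j}=\eta_j$ in this range. We take $m'$ large enough that Proposition \ref{prop:passage}~(c) also applies in this range with $\delta=\tfrac14\min_Q\Im E$.

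Suppose that $0\leq j\leq N-m'$ and that every time in $[k_0,k_1+j)$ is regular. We know this for $j=0$. By \eqref{eq:control} and \eqref{eq:label}, we have $u_{k_1+l}=\cos(d^l\vartheta)+O(N^{-1/2})$ for $0\leq l<j$. Using $S_j(\vartheta)\geq-\delta_Q$, we get
\[ \Im\Theta_j=\Im E(Z)+YS_j(\vartheta)+o(1)\geq\delta,\]
where the error is uniform in $j$. Thus $\rho_{k_1+j}\geq\delta'N^{-2}$, and the time $k_1+j$ is regular by \eqref{eq:sector}. By induction, $u_{k_1+l}=\cos(d^l\vartheta)+O(N^{-1/2})$ for all $0\leq l\leq N-m'$.

It now follows from \eqref{eq:Theta2} that $\Theta_N=H_{S_N(\vartheta)}(Z)+m+o(1)$. Proposition \ref{prop:passage}~(b) gives
\[ \zeta_{2N+m-m'}=\eta_{N-m'}=\Psi\big(H_{S_N(\vartheta)}(Z)+m-m'\big)+o(1),\]
and an application of \eqref{eq:shadow} completes the proof.
\end{proof}

\section{A fold on the Julia set}
\label{sec:fold}

We now study the maps $H_u$. As $\partial_YH_u=i(E'+u)$, the derivative of $H_u$ is singular wherever $E'=-u$. Our key lemma finds such a point whose image lies on $\Jt$.

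\begin{lemma}[Fold Lemma]
\label{lem:fold}
There are $u_0\in(0,1)$ and $Z_0\in\At$ such that
\[ \Im Z_0>0,\quad \Im E(Z_0)>0,\quad E'(Z_0)=-u_0,\quad \Im E''(Z_0)<0,\quad H_{u_0}(Z_0)\in\Jt.\]
\end{lemma}

\begin{proof}
We first construct critical points of $E$ close to $\Jt$. By \eqref{eq:strip}, symmetry and Lemma \ref{lem:spiral}, there is a spiral point $P_0$ with $\Im P_0>0$, say with $\Psi(P_0+j)=\alpha$. The map $L_0=L\circ\Psi(\cdot+j)$ is conformal near $P_0$. Since the iterated preimages of $0$ accumulate at $\alpha$, one of them has the form $L^{-1}(y_0)$ with $0<|y_0|<1$. Its orbit meets $0$ exactly once. So $\Phi\circ L^{-1}$ takes an integer value at $y_0$, and has local degree exactly $d$ there.

For large $k$, put $Z_k=L_0^{-1}(\lambda^{-k}y_0)$, so that $Z_k\to P_0$. Uniformly for $\Delta$ in a small fixed disk about $0$, we have
\[ \lambda^kL_0(Z_k+\lambda^{-k}\Delta)\to y_0+L_0'(P_0)\Delta.\]
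Moreover, $\Psi(Z+j+kn)=L^{-1}(\lambda^kL_0(Z))$ at $Z=Z_k+\lambda^{-k}\Delta$. It follows that $E(Z_k)\in\Z$ and, for these $\Delta$,
\begin{equation}
\label{eq:critical}
Z_k+\lambda^{-k}\Delta\in\At,\qquad E(Z_k+\lambda^{-k}\Delta)=E(Z_k)+B_k\Delta^d(1+O(\Delta)),
\end{equation}
where $B_k\to B\neq 0$ and the implied constant is independent of $k$.

Next, we choose $r_k$ with $r_k^{d-1}=-(dB\lambda^{kd})^{-1}$ in such a way that, along a subsequence, $r_k/|r_k|\to\varsigma$ with $\Im\varsigma<0$. If $d\geq 4$, this is possible because one of the $d-1$ roots has argument within $\pi/3$ of $-\pi/2$. If $d\leq 3$, then $\lambda^d\notin\R$, so the limiting directions of $-(dB\lambda^{kd})^{-1}$ form a coset of a closed subgroup of the circle with at least three elements. One of them lies in the open lower half-plane, and it has a $(d-1)$-th root there. We pass to this subsequence.

We have $\lambda^kr_k\to 0$, and so \eqref{eq:critical} gives
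\[ G_k(\Delta):=\frac{E(Z_k+r_k\Delta)-E(Z_k)}{r_k}\to-\frac{\Delta^d}{d}\]
locally uniformly on $\C$. Fix $u_1\in(0,1)$ with $u_1\Im P_0<y_*$. For large $k$ and $u\in[u_1,1]$, the equation $G_k'(\Delta)=-u$ has a solution $\Delta_k(u)$ which is continuous in $u$ and converges uniformly to $u^{1/(d-1)}$. Put $Z_k(u)=Z_k+r_k\Delta_k(u)$. Then $E'(Z_k(u))=-u$ and, uniformly in $u$, we have $Z_k(u)\to P_0$ and
\begin{align*}
|r_k|^{-1}\Im E(Z_k(u))&\to-\tfrac1d\,u^{d/(d-1)}\Im\varsigma>0,\\
|r_k|\Im E''(Z_k(u))&\to(d-1)\,u^{(d-2)/(d-1)}\Im\varsigma<0.
\end{align*}
So for large $k$, the first four conditions of the lemma hold for every pair $(u,Z_k(u))$.

Finally, consider the path $u\mapsto H_u(Z_k(u))$. At $u=u_1$, its imaginary part tends to $u_1\Im P_0$, so for large $k$ it starts outside $\Kt$ by \eqref{eq:strip}. At $u=1$, it equals $E(Z_k)+Z_k+O(r_k)$. This point lies in $\At$ by \eqref{eq:critical}, because $E(Z_k)\in\Z$ and $\lambda^kr_k\to 0$. Hence the path meets $\partial\Kt=\Jt$ at some $u_0\in(u_1,1)$, and we take $Z_0=Z_k(u_0)$.
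\end{proof}

We next show that this fold cuts off a piece of $\Kt$, and that the piece is lost when $u$ increases.

\begin{proposition}
\label{prop:cap}
There are an admissible disk $Q$, a bounded open set $\Omega\subset\C$, a compact set $\Gamma\subset\C\setminus\Kt$, and positive numbers $u_*,\mu,\varepsilon$ with $\mu<u_*<1-2\mu$, such that the following hold for $u\in[u_*-\varepsilon,u_*+2\mu+\varepsilon]$.
\begin{enumerate}[(a)]
\item $H_u(\partial Q)\cap\overline\Omega=\emptyset$.
\item $H_u(Q)\cap\partial\Omega\subset\Gamma$.
\item If $u\geq u_*+\mu-\varepsilon$, then $H_u(Q)\cap\overline\Omega=\emptyset$.
\item There is an interior point $Z_*$ of $Q$ at which $H_{u_*}$ is a local diffeomorphism, and such that $H_{u_*}(Z_*)$ is a spiral point in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $u_0$ and $Z_0$ from Lemma \ref{lem:fold}, and set $\xi=X+\Re E$. At $Z_0$ we have $\partial_X\xi=1-u_0>0$ and $\partial_Y\xi=0$, so $(\xi,Y)$ are smooth coordinates near $Z_0$. Let $(\xi_0,Y_0)$ be the coordinates of $Z_0$, and write $\Im E=h(\xi,Y)$. Then
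\[ H_u=\xi+i\big(h(\xi,Y)+uY\big).\]
Since $\partial_Y\xi$ and $\partial_X\Im E$ both vanish at $Z_0$, the chain rule gives
\[ h_Y(\xi_0,Y_0)=-u_0,\qquad h_{YY}(\xi_0,Y_0)=-\Im E''(Z_0)>0.\]
Let $Q=\{|\xi-\xi_0|\leq\varrho,\ |Y-Y_0|\leq\varrho\}$, with $\varrho>0$ so small that $Q$ is admissible and $h_{YY}>0$ on $Q$.

For $P\in\C$ with $|\Re P-\xi_0|<\varrho$, we define
\[ U(P)=\max_{|Y-Y_0|\leq\varrho}\frac{\Im P-h(\Re P,Y)}{Y}.\]
This function is continuous and strictly increasing in $\Im P$, and
\begin{equation}
\label{eq:U}
P\in H_u(Q)\quad\Longrightarrow\quad u\leq U(P).
\end{equation}
Let $P_1=H_{u_0}(Z_0)\in\Jt$. The function $Y\mapsto h(\xi_0,Y)+u_0Y$ has a strict minimum at $Y_0$, with value $\Im P_1$, and so $U(P_1)=u_0$. By continuity, there are $\mu>0$ with $3\mu<\min\{u_0,1-u_0\}$ and a closed disk $D\subset\{|\Re P-\xi_0|<\varrho\}$ centred at $P_1$ such that
\begin{equation}
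\label{eq:ends}
h(\Re P,Y)+uY>\Im P\qquad\text{for } Y=Y_0\pm\varrho,\quad P\in D,\quad |u-u_0|\leq3\mu.
\end{equation}
We shrink $D$ so that also $|U-u_0|<\mu/4$ on $D$.

By Lemma \ref{lem:spiral}, the interior of $D$ contains a spiral point $P_*$ and a tail of the associated curve $R$. Choose two times on this tail at which the values of $\arg(R(t)-P_*)$ are congruent to $-\pi/2$ modulo $2\pi$ and differ by $2\pi$. Let $\Gamma$ be the part of $R$ between them, and let $I$ be the segment joining its endpoints. Then $I$ lies vertically below $P_*$, and the closed curve $\Gamma\cup I$ has winding number $\pm1$ about $P_*$. Let $\Omega$ be the component of its complement which contains $P_*$. Then $\overline\Omega\subset D$ and $\partial\Omega\subset\Gamma\cup I$. As $U$ increases along vertical lines, we may choose $u_*$ and $\varepsilon\in(0,\mu/4)$ with
\[ \max_IU<u_*-\varepsilon<u_*<U(P_*).\]
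In particular $|u_*-u_0|<\mu/4$. Hence $\mu<u_*<1-2\mu$, and every $u$ in the statement satisfies $|u-u_0|\leq3\mu$.

Part (a) follows from \eqref{eq:ends} and $D\subset\{|\Re P-\xi_0|<\varrho\}$. By \eqref{eq:U}, the set $H_u(Q)$ misses $I$, which gives (b). In (c) we have $u>u_0+\mu/2>\max_DU$, so \eqref{eq:U} applies again. For (d), the strictly convex function $Y\mapsto h(\Re P_*,Y)+u_*Y-\Im P_*$ is positive at $Y_0\pm\varrho$ by \eqref{eq:ends}, and is negative somewhere between them since $u_*<U(P_*)$. It therefore has a simple zero $Y_*$ between them. We take $Z_*$ to be the point with coordinates $(\Re P_*,Y_*)$.
\end{proof}

\section{The islands}
\label{sec:islands}

We fix the objects given by Proposition \ref{prop:cap}. We need intervals on which $S_N$ dips to $u_*$ and rises again, without going appreciably lower.

\begin{lemma}
\label{lem:windows}
There is $\nu>0$ such that, for large $N$, there are at least $e^{\nu N}$ closed intervals $W\subset[0,2\pi]$ with disjoint interiors which satisfy the following, with errors uniform in $W$ and $k$.
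\begin{enumerate}[(a)]
\item $S_k\geq-o(1)$ on $W$ for $0\leq k\leq N$.
\item $\min_WS_N=u_*+o(1)$ and $\max_WS_N\leq u_*+2\mu+o(1)$.
\item $S_N\geq u_*+\mu-o(1)$ at both endpoints of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $l$ with $\sum_{j=l}^{N-1}\omega_j=\mu+O(1/N)$. The function $S_N-S_l$ has period $2\pi d^{-l}$ and mean zero. Its modulus is at most $\sum_{j=l}^{N-1}\omega_j$, and it equals this sum at every multiple of the period. Write its minimum as $-\mu'$, so that $0\leq\mu'\leq\mu+O(1/N)$. Choose $l'$ with $\sum_{j<l'}\omega_j=u_*+\mu'+O(1/N)$. Since $u_*+2\mu<1$ and $\omega_j\leq2/N$, the difference $l-l'$ is at least a positive constant times $N$.

By Birkhoff's ergodic theorem and Egorov's theorem, there is a set $G\subset[0,2\pi)$ of measure at least $\pi$ on which $k^{-1}\sum_{j<k}\cos(d^j\theta)\to 0$ uniformly. Let $\theta_0=d^{-l'}\theta$ with $\theta\in G$. For $j<l'$, we have $1-\cos(d^j\theta_0)\leq2\pi d^{j-l'}$. The sums $\sum_{l'\leq j<k}\cos(d^j\theta_0)$ are $o(N)$, uniformly for $k\leq N$, while the sequence $(\omega_j)$ has maximum and total variation $O(1/N)$. Summation by parts therefore gives
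\begin{equation}
\label{eq:head}
S_k(\theta_0)=\sum_{j<\min\{k,l'\}}\omega_j+o(1),\qquad 0\leq k\leq l.
\end{equation}

Divide $[0,2\pi]$ into $d^l$ equal closed intervals. At least $d^{l-l'}/2$ of them meet $d^{-l'}G$, and we let $W$ be any one of these. For $k\leq l$ we have $|S_k'|\leq2d^l/N$, so \eqref{eq:head} holds with $\theta_0$ replaced by any point of $W$. This gives (a) for $k\leq l$, and shows that $S_l=u_*+\mu'+o(1)$ on $W$. For $k>l$, we then have $S_k\geq u_*-\mu-o(1)>0$ on $W$. Finally, $W$ is a full period of $S_N-S_l$ whose endpoints are multiples of the period, which gives (b) and (c).
\end{proof}

For such an interval $W$, and with $\vartheta$ from Proposition \ref{prop:formula}, we set
\begin{align*}
V_W&=\{(Z,\varphi)\in\mathcal{Q}_N:\vartheta\in\operatorname{int}W,\ H_{S_N(\vartheta)}(Z)\in\Omega\},\\
V_W'&=\{(Z,\varphi)\in\mathcal{Q}_N:\vartheta\in W,\ H_{S_N(\vartheta)}(Z)\in\overline\Omega\}.
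\end{align*}
By Lemma \ref{lem:windows}~(a) and (b), if $N$ is large and $\vartheta\in W$, then the formula of Proposition \ref{prop:formula}~(b) holds, and Proposition \ref{prop:cap} applies with $u=S_N(\vartheta)$. In the next two lemmas, the required size of $N$ does not depend on $W$.

\begin{lemma}
\label{lem:wall}
For large $N$, the set $V_W$ is open in $\R^3$, the set $V_W'$ is compact, and $V_W'\setminus V_W$ is disjoint from $\B_d$.
\end{lemma}

\begin{proof}
By continuity, $V_W'$ is compact and $V_W$ is relatively open in $\mathcal{Q}_N$. By Propositions \ref{prop:formula}~(a) and \ref{prop:cap}~(a), $V_W'$ does not meet the boundary of $\mathcal{Q}_N$. So $V_W$ is open in $\R^3$.

By Lemma \ref{lem:windows}~(c) and Proposition \ref{prop:cap}~(c), the value of $\vartheta$ at a point of $V_W'$ is never an endpoint of $W$. At a point of $V_W'\setminus V_W$, we therefore have $H_{S_N(\vartheta)}(Z)\in\partial\Omega$, and so $H_{S_N(\vartheta)}(Z)\in\Gamma$ by Proposition \ref{prop:cap}~(b). As $\Psi(\Gamma)$ is a compact subset of $\C\setminus K$, there is a fixed $j$ with $|g^j|\geq3$ on $\Psi(\Gamma)$. Proposition \ref{prop:formula}~(b) and \eqref{eq:shadow} give $|\zeta_{2N+j}|\geq2$ for large $N$. Since $|c_0|<1$, Lemma \ref{lem:meridian}~(c) shows that the parameter is not in $\B_d$.
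\end{proof}

\begin{lemma}
\label{lem:nonempty}
For large $N$, the set $V_W'$ meets $\B_d$.
\end{lemma}

\begin{proof}
We look for a parameter whose orbit follows the cycle of $\alpha$ forever. By Proposition \ref{prop:cap}~(d), there is $j_0\geq 0$ with $\Psi(H_{u_*}(Z_*)+j_0)=\alpha$. Choose a closed disk $D_*\subset Q$ centred at $Z_*$, with $H_{u_*}(D_*)\subset\Omega$, on which
\[ \Lambda(Z):=L\big(\Psi(H_{u_*}(Z)+j_0)\big)\]
is a diffeomorphism onto its image and $|\Lambda|\leq1/2$. Note that $\Lambda(Z_*)=0$.

Let $\vartheta_*\in W$ minimize $S_N$ on $W$, so that $S_N(\vartheta_*)=u_*+o(1)$. Let $F$ be the closed subset of the cylinder $\mathcal{Y}=D_*\times[0,\varphi_N]$ on which $\vartheta=\vartheta_*$. For large $N$, we have $F\subset V_W'$. Write $y_j=L(\zeta_{2N+j_0+jn})$ where this is defined, and let $F_j$ be the closed subset of $F$ on which $y_0,\ldots,y_j$ are all defined and have modulus at most $1$.

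By Proposition \ref{prop:formula}~(b) and \eqref{eq:shadow}, the function $\mathcal{E}_0:=y_0-\Lambda$ is defined and is $o(1)$ on $F$, so that $F_0=F$. By \eqref{eq:shadow} again, $y_{j+1}$ is defined on $F_j$, and $\mathcal{E}_{j+1}:=y_{j+1}-\lambda y_j$ is $o(1)$ there, uniformly in $j$. Here we use that the domain of $L$ lies in the upper half-plane. Thus the functions $\mathcal{E}_j$ are continuous on closed subsets of $\mathcal{Y}$ and have a common bound $\varepsilon_N\to 0$. By Tietze's theorem, we extend each of them continuously to $\mathcal{Y}$ with the same bound, and we set
\[ \Xi=\Lambda+\sum_{j=0}^{\infty}\lambda^{-j}\mathcal{E}_j=\Lambda+O(\varepsilon_N).\]

Consider the maps $(\Xi,\vartheta-\vartheta_*)$ and $(\Lambda,\varphi-\varphi_N/2)$ from $\mathcal{Y}$ to $\C\times\R$. For large $N$, the linear homotopy between them has no zero on $\partial\mathcal{Y}$. Indeed, $|\Lambda|$ is bounded below on $\partial D_*$, and on the two ends of the cylinder the second components have the same sign by Proposition \ref{prop:formula}~(a). The second map has Brouwer degree $\pm1$ at $0$, so the first map has a zero.

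This zero lies in $F=F_0$. If it lies in $F_j$, then at this point
\[ y_{j+1}=\lambda^{j+1}\Big(\Lambda+\sum_{l\leq j+1}\lambda^{-l}\mathcal{E}_l\Big)=-\sum_{l>j+1}\lambda^{j+1-l}\mathcal{E}_l.\]
So $|y_{j+1}|\leq\varepsilon_N/(|\lambda|-1)\leq1$, and the zero lies in $F_{j+1}$. By induction it lies in every $F_j$. The orbit of $0$ is therefore bounded for this parameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:islands}]
By Lemmas \ref{lem:wall} and \ref{lem:nonempty}, for large $N$ the set $\B_d\cap V_W=\B_d\cap V_W'$ is non-empty, and is open and closed in $\B_d$. It does not contain $c_0$, so it is an island. The intervals of Lemma \ref{lem:windows} have disjoint interiors, and hence they give at least $e^{\nu N}$ pairwise disjoint islands in $\mathcal{Q}_N$. Since $Q$ is a compact subset of the upper half-plane, \eqref{eq:param} shows that $\mathcal{Q}_N$ lies in the set described in the theorem, for a suitable $C$.
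\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every island is a union of components of $\B_d$, so Theorem \ref{thm:islands} shows that there are infinitely many components. It also shows that every neighbourhood of $c_0$ contains an island which does not contain $c_0$. Hence $c_0$ has no connected neighbourhood in $\B_d$, and $\B_d$ is not locally connected at $c_0$.
\end{proof}

\end{document}
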